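\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\title{The number of modes of a linear covariance model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\def\RR{{\mathbb{R}}}
\def\ZZ{{\mathbb{Z}}}
\def\SS{{\mathbb{S}}}
\def\cA{{\mathcal{A}}}
\def\cB{{\mathcal{B}}}
\def\cD{{\mathcal{D}}}
\def\cH{{\mathcal{H}}}
\def\cJ{{\mathcal{J}}}
\def\cL{{\mathcal{L}}}
\def\cW{{\mathcal{W}}}
\def\cX{{\mathcal{X}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\begin{abstract}
We prove that the largest number of local maxima of the likelihood, on an $m$-dimensional linear covariance model of size $n$, is $(n/\sqrt m)^{m-1}$ up to a factor $e^{O(m)}$. Up to such a factor it coincides with the generic ML-degree. The proof relies on real degenerations of determinantal varieties.
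\end{abstract}

\maketitle

\section{Introduction}
A linear covariance model is a family of centered Gaussian distributions whose covariance matrix is confined to a linear space. Its likelihood may have several local maxima. In order to find them all, Sturmfels, Timme and Zwiernik \cite{stz} compute all the complex critical points, whose number is the {\it ML-degree}. They conjectured that for a generic model of dimension $m$, this is a polynomial of degree $m-1$ in the size of the matrices. The polynomial was found for $m=2$ in \cite{cmr}, and for $m=3,4$ by Manivel \cite{man}.

The ML-degree is only an upper bound for the number of local maxima, and such bounds can be very poor: a linear {\it concentration} model has at most one local maximum, however large its ML-degree. We show that for covariance models the bound has the correct order of growth, in every size and dimension.

\smallskip
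Let $\SS_n$ be the space of real symmetric matrices of size $n$. For a subspace $\cL\subset\SS_n$, let $\cL^+$ be its cone of positive definite matrices. If the sample covariance matrix is $S$, maximizing the likelihood means minimizing on $\cL^+$ the function
$$f_S(\Sigma)=\log\det\Sigma+\tr(S\Sigma^{-1}).$$
Its critical points are given by the equations \cite[Proposition 3.1]{stz}
\begin{equation}\label{score}
\Sigma\in\cL,\qquad K\Sigma=I_n,\qquad KSK-K\in\cL^\perp .
\end{equation}
We write $ML_m(n)$ for the number of their complex solutions, when $S$ is generic and $\cL$ is generic of dimension $m$.

\begin{definition}
A mode is a strict local minimum of $f_S$ on $\cL^+$. We denote by $\mu_m(n)$ the largest possible number of modes, for $\cL\subset\SS_n$ of dimension $m$ and $S$ positive definite.
\end{definition}

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, whenever $2\le m\le\binom{n+1}{2}$,
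$$\Big(\frac{cn}{\sqrt m}\Big)^{m-1}\le\ \mu_m(n)\ \le\ ML_m(n)\ \le\Big(\frac{Cn}{\sqrt m}\Big)^{m-1}.$$
\end{theorem}

So for fixed $m$, a proportion of the complex critical points which is bounded below independently of $n$ can be real, positive definite, and local maxima of the likelihood. The number $\mu_m(n)$ is attained on an open set of pairs $(\cL,S)$, hence by generic models. In the worst case, the number of paths followed by the method of \cite{stz} is within a factor $e^{O(m)}$ of the number of maxima that it has to return.

The lower bound comes from two families of models, which also give explicit estimates.

\begin{theorem}\label{explicit}
\begin{enumerate}
\item For $k,d\ge2$, $n=d(k-1)+2$ and $m=\binom{k+1}{2}+1$, one has $\mu_m(n)\ge d^{\binom k2}$.
\item For $m\le n$, one has $\mu_m(n)\ge\binom{n-1}{m-1}$. Equality holds for $m=2$.
\end{enumerate}
\end{theorem}

For example, a model of dimension $56$ in $20$ variables can have $2^{45}$ modes.

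\begin{coro}\label{logs}
As $n\to\infty$, one has $\max_m\mu_m(n)=e^{\Theta(n^2)}$. The ratio $\log\mu_m(n)/\log ML_m(n)$ tends to one if $2\le m=o(n^2)$. For each $\delta>0$, it stays bounded away from zero if $2\le m\le(1-\delta)\binom{n+1}2$.
\end{coro}

The growth $e^{\Theta(n^2)}$ already occurs among the {\it covariance graph models} \cite{cdr}, which are defined by asking $\Sigma_{ab}=0$ when $a\ne b$ are not adjacent in a given graph.

\begin{theorem}\label{graphs}
For every odd $k$ there is a covariance graph model in $10k$ variables with at least $2^{3k^2/4}$ modes, for all $S$ in a nonempty open set.
\end{theorem}

Examples with a few modes were given by Drton and Richardson for seemingly unrelated regressions \cite{dr}, in \cite{gdp} for variance components, and in \cite[Section 6]{stz}. Direct sums of small examples produce only $e^{O(n)}$ modes, and we know of no earlier lower bound going beyond this. In the other direction, Zwiernik, Uhler and Richards \cite{zur} showed that local search succeeds with high probability for a large sample drawn from the model itself. Our results concern the worst case.

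\smallskip
We obtain the upper bound from the formulas of \cite{mmmsv} for intersection numbers on complete quadrics. For the lower bound, we use that $\log\det$ drops sharply near a point where a matrix loses rank, and we look for linear spaces containing many real points of this kind. We begin with a convenient way to detect modes.

\section{Wells}
Let $S$ be positive semidefinite. We call {\it well} of $f_S$ a compact set $\cW\subset\cL^+$ such that the minimum of $f_S$ on $\cW$ is smaller than its minimum on the boundary of $\cW$ in $\cL$.

\begin{lemma}\label{wells}
Suppose that $f_S$ has $w$ disjoint wells in $\cL^+$. Then there are at least $w$ modes for all pairs $(\cL',S')$ in a nonempty open set, with $S'$ positive definite. The same is true for $\cL'=\cL$ and a nonempty open set of matrices $S'$. Moreover $\mu_m(n)\le ML_m(n)$.
\end{lemma}

\begin{proof}
Choose a basis of $\cL$ and view the wells as subsets of $\RR^m$. They remain wells when we slightly perturb this basis and $S$, and we can make $S$ positive definite. Each well contains a local minimum. For fixed $\cL$, the solutions $(\Sigma,S)$ of (\ref{score}) form an affine bundle over the invertible matrices of $\cL$, whose total dimension is $\dim\SS_n$. So for generic $S$ there are finitely many critical points, and the local minima are strict.

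Finally, small balls around the modes of any pair are disjoint wells. They yield as many critical points for a nearby generic pair, hence the last claim.
\end{proof}

If $\cL$ contains $S=I_n$, then $I_n$ is the unique global minimum of $f_S$. Taking direct sums with such models, we get
\begin{equation}\label{sum}
\mu_{m'}(n')\ge1,\qquad \mu_{m+m'}(n+n')\ge\mu_m(n)\qquad\text{for }1\le m'\le\tbinom{n'+1}2.
\end{equation}

\section{The upper bound}
Let $\phi(n,m)$ be the degree of the variety $\cL^{-1}$, the closure of the set of inverses of the matrices in a generic complex $\cL$ of dimension $m$. The solutions $K$ of (\ref{score}) are isolated points of the intersection of this $m$-dimensional cone with $m$ quadrics. By B\'ezout's inequality,
$$ML_m(n)\le2^m\phi(n,m).$$

The following formula results from \cite[Corollary 3.6 and Theorem 5.2]{mmmsv}:
\begin{equation}\label{nrs}
\phi(n,m)=\frac1n\sum_{\lambda}(-1)^{m-|\lambda|}\,\ell(\lambda)\,\psi_\lambda\binom{m-1}{m-|\lambda|}Q_\lambda(\tfrac12,\ldots,\tfrac12).
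\end{equation}
The sum is over the nonempty strict partitions $\lambda$ of size $|\lambda|\le m$, and $\ell(\lambda)$ is the number of parts. The Schur $Q$-function $Q_\lambda$ is evaluated on $n$ variables. The $\psi_\lambda$ are the Lascoux coefficients (denoted $\psi_I$ in \cite{mmmsv}, with $I=\{\lambda_i-1\}$). They are the nonnegative integers defined by
$$\prod_{1\le i\le j\le\ell}\frac1{1-(x_i+x_j)}=\sum_{\ell(\lambda)=\ell}\psi_\lambda\, s_{(\lambda_1-\ell,\ldots,\lambda_\ell-1)}(x_1,\ldots,x_\ell).$$

Take the part of degree $g=|\lambda|-\binom{\ell+1}2$ in this identity and let all the $x_i$ be $1$. This gives $\psi_\lambda\le2^g\binom{|\lambda|-1}{g}\le4^m$.

To bound $Q_\lambda$ we use the Cauchy identity \cite[III.8]{mac}
$$\sum_\lambda2^{-\ell(\lambda)}Q_\lambda(x)Q_\lambda(y)=\prod_{i,j}\frac{1+x_iy_j}{1-x_iy_j}.$$
Let $x=y=(z,\ldots,z)$ with $z^2=m/2n^2\le1/2$. The right hand side is at most $e^{3n^2z^2}=e^{3m/2}$, so $Q_\lambda(z,\ldots,z)\le3^m$ for $|\lambda|\le m$. By homogeneity, and since $n\ge\sqrt m$,
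$$Q_\lambda(\tfrac12,\ldots,\tfrac12)\le3^m(n/\sqrt m)^m.$$
The sum (\ref{nrs}) has at most $2^m$ terms, with $\ell(\lambda)\le\sqrt{2m}$ and binomial coefficients at most $2^{m-1}$. We conclude that
\begin{equation}\label{upper}
ML_m(n)\le96^m\,(n/\sqrt m)^{m-1}.
\end{equation}

\section{Real points of degeneracy loci}
In this section $V$ is either $\SS_N$ or the space $\Mat_N$ of all real square matrices of size $N$. In the symmetric case we only consider the positions $(a,b)$ with $a\le b$. Fix $p<N$, and let $\cD$ be the variety of matrices in $V$ of corank at least $p$. Its codimension is $\binom{p+1}2$ or $p^2$, the number of positions in a matrix of size $p$.

A {\it pattern} is a function $h$ on the positions of a matrix of size $p$, with values in $\{0,\ldots,N-p\}$, which is weakly increasing in each variable. We associate to it the set of positions
$$\Gamma_h=\{(a+h(a,b),\,b+h(a,b))\}$$
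in a matrix of size $N$. The map $(a,b)\mapsto(a+h(a,b),b+h(a,b))$ preserves each diagonal and is strictly increasing along it. So $|\Gamma_h|$ is the codimension of $\cD$, and $\Gamma_h$ determines $h$. For $x\in V$ and $\tau>0$ we let
$$x^\tau=\big(\tau^{(a-b)^2}x_{ab}\big).$$

\begin{lemma}\label{real}
Let $\cA\subset V$ be a real affine subspace and $\cH$ a set of patterns. Suppose that for each $h\in\cH$, the entries indexed by $\Gamma_h$ form a system of coordinates on $\cA$, and that the point $x_h\in\cA$ where they vanish has no other zero entry. Then for small $\tau$ there are distinct real points $x_h(\tau)\in\cA$, tending to $x_h$ as $\tau\to0$, such that $\cA^\tau$ meets $\cD$ transversally at its smooth point $x_h(\tau)^\tau$.
\end{lemma}

\begin{proof}
Let $\cD_\tau=\{x: x^\tau\in\cD\}$. These varieties extend to a flat family over the $\tau$-line \cite[Theorem 15.17]{eis}. The fiber $\cD_0$ is defined by the terms of lowest order in $\tau$ of the polynomials $g(x^\tau)$, for $g$ in the ideal of $\cD$.

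If $g$ is the minor with rows $a_1<\cdots<a_{N-p+1}$ and columns $b_1<\cdots<b_{N-p+1}$, then by the rearrangement inequality this lowest term is the diagonal monomial $\prod_lx_{a_lb_l}$. In the symmetric case, replacing $(a_l,b_l)$ by its minimum and maximum, we may assume that $a_l\le b_l$. By theorems of Sturmfels \cite{stu90} for $\Mat_N$ and Conca \cite{con} for $\SS_N$, the diagonal monomials generate an initial ideal of the ideal of $\cD$. Comparing Hilbert functions, we see that they generate the ideal of $\cD_0$. Since they are squarefree, $\cD_0$ is a reduced union of coordinate subspaces.

We claim that each diagonal monomial involves a position of $\Gamma_h$. The sequences $a_l-l+1$ and $b_l-l+1$ are weakly increasing, with values in $\{1,\ldots,p\}$. So
$$l\mapsto1+h(a_l-l+1,\,b_l-l+1)$$
is a weakly increasing map from $\{1,\ldots,N-p+1\}$ to itself. It has a fixed point $l$, and then $(a_l,b_l)\in\Gamma_h$.

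The subspace where the entries in $\Gamma_h$ vanish is therefore contained in $\cD_0$. For dimensional reasons it is a component, and it is the only one through $x_h$. So $\cD_0$ is smooth at $x_h$ and transverse to $\cA$. By flatness, the family is smooth over the $\tau$-line at this point. Everything is defined over $\RR$, and we conclude by the implicit function theorem. The points are distinct because the $x_h$ have different zero entries.
\end{proof}

Degenerating to a reduced union of linear spaces is a familiar way to produce real solutions, see \cite{stu94,sot}. The sets $\Gamma_h$ are those that appear in the known descriptions of $\cD_0$ by lattice paths or pipe dreams \cite{con,km}.

\section{First family of models}
We prove Theorem \ref{explicit}(1). Take $V=\SS_N$, with $N=d(k-1)+1$ and $p=k$. Let $\cH$ be the set of patterns such that $h(a,a)=(d-1)(a-1)$ for all $a$. These are the Gelfand--Tsetlin patterns with this top row, so Weyl's dimension formula gives
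$$|\cH|=\prod_{1\le a<b\le k}\frac{d(b-a)}{b-a}=d^{\binom k2}.$$
For $h\in\cH$, the positions of $\Gamma_h$ on the main diagonal are the $(i,i)$ with $i$ in $I=\{1,d+1,\ldots,N\}$. Define $\cA$ by letting $x_{ii}$ be free for $i\in I$ and equal to $1$ for $i\notin I$, and by asking the off-diagonal part of $x$ to lie in a generic affine space of dimension $\binom k2$.

Lemma \ref{real} applies. We fix $\tau$ so small that for each $h$, the principal submatrix of $A_h=x_h(\tau)^\tau$ indexed by the complement of $I$ is positive definite. This is possible since it tends to the identity.

Let $\cL\subset\SS_{N+1}$ be spanned by the matrices $\Sigma=\theta\,(1\oplus A)$, for $A\in\cA^\tau$ and $\theta\in\RR$. Its dimension is $\binom{k+1}2+1$, and $n=N+1$. Let $S=1\oplus\varepsilon I_N$. For $A$ close to $A_h$, put the indices of $I$ last and write
$$A=\begin{pmatrix}P&R\\R^T&T\end{pmatrix},\qquad Z=T-R^TP^{-1}R,\qquad E=I_k+R^TP^{-2}R.$$
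Locally $\cD$ is the zero locus of the submersion $Z$. By transversality, $Z\in\SS_k$ is a system of local coordinates on $\cA^\tau$, centered at $A_h$. For $\theta>0$, the matrix $\Sigma$ is positive definite exactly when $Z$ is, and then
$$f_S(\Sigma)=n\log\theta+\log\det P+\log\det Z+\frac{1+\varepsilon\tr P^{-1}+\varepsilon\tr(Z^{-1}E)}\theta .$$

Substitute $Z=\varepsilon Y/\theta$ and let $\varepsilon\to0$. Uniformly on compact sets of pairs $\theta>0$, $Y>0$, the function $f_S-k\log\varepsilon$ converges to
$$(n-k)\log\theta+\theta^{-1}+\log\det Y+\tr(Y^{-1}E_h)+\text{constant},$$
where $E_h>0$ is the value of $E$ at $A_h$. This limit has a strict minimum at $\theta=1/(n-k)$, $Y=E_h$. So for small $\varepsilon$ we get a well close to the ray of $1\oplus A_h$. These wells are disjoint, and Lemma \ref{wells} concludes the proof. \qed

\section{Second family of models}
In the previous family, $k$ of the parameters add nothing to the exponent of $d$. This loss is too large when $n$ is much bigger than $m$. We now construct models in which every parameter contributes, except the overall scale. The first ingredient is another application of Lemma \ref{real}.

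\begin{lemma}\label{kron}
Let $d\ge4p$. There is a real matrix $F$ of size $dp$ such that the set
$$\{B\in\Mat_p:\ F+I_d\otimes B\text{ has corank at least }p\}$$
has at least $(d/60)^{p^2}$ isolated points.
\end{lemma}

\begin{proof}
Here $I_d\otimes B$ is block diagonal, with $d$ blocks equal to $B$. Take $N=dp$ and $\cA=F_0+I_d\otimes\Mat_p$, with $F_0$ generic. Then $\cA^\tau=F_0^\tau+I_d\otimes\Mat_p$, and we will let $F=F_0^\tau$.

Let $w=\lfloor(d-1)/2\rfloor$, so that $w\ge d/4\ge p$ and $2pw\le N-p$. Choose a permutation $\pi$ of the positions of a matrix of size $p$ which preserves each diagonal, say $\pi(a,b)=(a+s_{ab},b+s_{ab})$. Then choose integers $h(a,b)$ with
$$w(a+b-2)\le h(a,b)<w(a+b-1),\qquad h(a,b)\equiv s_{ab}\pmod p.$$
The inequalities make $h$ a pattern. By the congruence, the element of $\Gamma_h$ that comes from $(a,b)$ lies in a diagonal block, at the place $\pi(a,b)$ of this block. So $\Gamma_h$ meets each entry of $B$ exactly once. Since $F_0$ is generic, the hypotheses of Lemma \ref{real} hold.

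It remains to count these patterns. Note that $h$ determines $\pi$. Since $q!\ge p^qe^{-p}$ for all $q$, the number of permutations $\pi$ is
$$\prod_{|s|<p}(p-|s|)!\ \ge\ (p/e^2)^{p^2}.$$
For each of them, every $h(a,b)$ can take at least $\lfloor w/p\rfloor\ge d/8p$ values. Finally $8e^2<60$.
\end{proof}

\medskip\noindent{\bf Coordinates.}
Let $k_1,k_2,\ldots$ be powers of two (possibly equal to one), with sum $k$. Let $\cX=\bigoplus_\alpha\SS_{k_\alpha}\subset\SS_k$ be the corresponding space of block diagonal matrices, and $m$ its dimension. Each $X\in\cX^+$ can be written uniquely as
$$X=u\Delta u^T,\qquad \Delta=\mathrm{diag}(\sigma_1,\ldots,\sigma_k),\quad\sigma_j>0,$$
with $u$ block diagonal and lower unitriangular.

Cut the index set of each block into two halves, then cut each half in two, and so on. Let $\cJ$ be the set of intervals of length at least two obtained in this way, including the blocks themselves. An interval $J\in\cJ$ has a first half $J'$ and a second half $J''$, of the same length $p_J$. Denoting principal submatrices by subscripts, we can write
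$$u_J=\begin{pmatrix}I&0\\B_J&I\end{pmatrix}\begin{pmatrix}u_{J'}&0\\0&u_{J''}\end{pmatrix},\qquad B_J\in\Mat_{p_J}.$$
Thus $u$ is a polynomial function of $B=(B_J)_{J\in\cJ}$, and $(\sigma,B)$ is a global system of coordinates on $\cX^+$. In particular $\sum_Jp_J^2=m-k$.

\begin{prop}\label{second}
Let $r\ge k$ and $d_J\ge4p_J$ be integers such that $r+k\sum_Jd_J\le n$. Let $\nu$ be the number of $k$-tuples $\beta$ of positive integers, with sum $r$, which are strictly decreasing inside each block. Then
$$\mu_m(n)\ \ge\ \nu\prod_{J\in\cJ}(d_J/60)^{p_J^2}.$$
\end{prop}

\begin{proof}
The model will be the image of a linear map
$$X\mapsto\Sigma(X)=\Psi(X)\oplus\bigoplus_{J\in\cJ}\Phi_J(X)\oplus X_{11}I,$$
where the last summand only serves to reach the size $n$. The role of $\Phi_J$ is to confine $B_J$, and that of $\Psi$ is to confine $\sigma$.

\smallskip\noindent{\it The summand $\Phi_J$.}
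Let $J=\{a+1,\ldots,a+2p\}$ and $d=d_J$. Let $F$ be given by Lemma \ref{kron}, and let $\cB_J$ be the corresponding set of isolated points. Denote by $F_1,\ldots,F_d$ the block columns of $F$, each of width $p$. Let $E_i:\RR^a\to\RR^{da}$ and $E_i':\RR^p\to\RR^{dp}$ be the inclusions of the $i$-th summand. We define
$$\Phi_J(X)=\sum_{i=1}^dG_i\,X_{\{1,\ldots,a+2p\}}\,G_i^T,\qquad G_i=\begin{pmatrix}E_i&0&0\\0&F_i&E_i'\end{pmatrix}.$$
This matrix has size $d(a+p)\le dk$. Its upper left block is $I_d\otimes X_{\{1,\ldots,a\}}$. The Schur complement of this block is
$$\sum_i(F_i\ \ E_i')\,u_J\Delta_Ju_J^T\,(F_i\ \ E_i')^T .$$
Introduce the matrix
$$M=(I_d\otimes u_{J''})^{-1}(F+I_d\otimes B_J)(I_d\otimes u_{J'}).$$
It depends polynomially on $B$ and has the same rank as $F+I_d\otimes B_J$. The Schur complement is congruent, by the unitriangular matrix $I_d\otimes u_{J''}$, to
$$M(I_d\otimes\Delta_{J'})M^T+I_d\otimes\Delta_{J''}.$$
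So $\Phi_J(X)$ is positive definite on $\cX^+$, and the Cauchy--Binet formula gives
\begin{equation}\label{cb}
\det\Phi_J(X)=\sum_{|R|=|T|}(\det M_{R,T})^2\,\sigma^{R,T}.
\end{equation}
Here $\sigma^{R,T}$ is the product of $(\sigma_1\cdots\sigma_a)^d$, of the diagonal entries of $I_d\otimes\Delta_{J'}$ indexed by $T$, and of those of $I_d\otimes\Delta_{J''}$ not indexed by $R$. It is a monomial whose degree is the size of $\Phi_J$.

\smallskip\noindent{\it The summand $\Psi$.}
Let $H_1,\ldots,H_r$ be generic real $r\times k$ matrices, and let $t>0$ be a small parameter. If $u_1,\ldots,u_k$ are the columns of $u$ and $v_{ij}=H_iu_j$, we define
$$\Psi(X)=\sum_{i=1}^rt^iH_iXH_i^T=\sum_{i,j}t^i\sigma_j\,v_{ij}v_{ij}^T.$$
Let $y\in\RR^r$ be generic and $S=yy^T\oplus0$. The function to be minimized is
$$f(X)=\log\det\Sigma(X)+y^T\Psi(X)^{-1}y.$$

\smallskip\noindent{\it The wells.}
Fix $B^0\in\prod_J\cB_J$, and $\beta$ as in the statement. The columns of $u$ are independent. So by genericity, at $B=B^0$ the $r$ vectors $v_{ij}$ with $i\le\beta_j$ form a basis of $\RR^r$, in which all the coordinates $y_{ij}$ of $y$ are nonzero. Put $x_j=t^{\beta_j}\sigma_j$, and consider the compact set
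$$\cW=\{X:\ |B_J-B_J^0|\le\rho\ \text{ for all }J,\quad\Lambda^{-1}\le x_j\le\Lambda\ \text{ for all }j\}.$$
Let $X^0$ be its center, where $B=B^0$ and all the $x_j$ are $1$.

We choose the radius $\rho$ first, so that the following holds on the product of the closed balls, for each of the finitely many $(B^0,\beta)$. The $v_{ij}$ remain a basis and the $y_{ij}$ remain nonzero. For each $J$, the minors of $M$ which are nonzero at $B^0$ remain nonzero, and $M$ has corank less than $p_J$ unless $B_J=B^0_J$. We also ask that the balls around different points of $\cB_J$ be disjoint.

We will then choose $\Lambda$ large, and finally $t$ small. Below, $\gamma$ is a positive constant which may decrease from line to line, but depends neither on $\Lambda$ nor on $t$. Let $X\in\cW$.

Set $\Psi_0=\sum_{i\le\beta_j}t^{i-\beta_j}x_jv_{ij}v_{ij}^T$. Then $\Psi_0\ge\gamma\Lambda^{-1}I$, while $\Psi-\Psi_0$ is positive semidefinite of norm at most $t\Lambda/\gamma$. So $\Psi_0\le\Psi\le2\Psi_0$ for small $t$. In our basis $\Psi_0$ is diagonal, and
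$$y^T\Psi_0^{-1}y=\sum_{i\le\beta_j}\frac{t^{\beta_j-i}y_{ij}^2}{x_j}.$$
We deduce that
\begin{equation}\label{psi}
\frac{\det\Psi(X)}{\det\Psi(X^0)}\ge\gamma\prod_jx_j^{\beta_j},\qquad y^T\Psi(X)^{-1}y\ge\sum_j\frac\gamma{x_j},\qquad y^T\Psi(X^0)^{-1}y\le\frac1\gamma.
\end{equation}

Now fix $J$, and let $(R,T)$ index the largest term of (\ref{cb}) at $X^0$. The minor $\det M_{R,T}$ is nonzero at $B^0$. So $|R|\le dp-p$, and this minor is bounded away from zero on $\cW$. Keeping only this term, we get
\begin{equation}\label{phi}
\frac{\det\Phi_J(X)}{\det\Phi_J(X^0)}\ge\gamma\,x^{R,T},
\end{equation}
where $x^{R,T}$ is the same monomial in the $x_j$.

Suppose moreover that $|B_J-B_J^0|=\rho$. Then the rank of $M$ exceeds $|R|$. Since $M_{R,T}$ is invertible, one of the minors obtained by adding a row and a column to it is nonzero. By compactness, one of them is at least $\gamma$ in absolute value. Its monomial in (\ref{cb}) is $\sigma^{R,T}\sigma_i/\sigma_j$, for some $i\in J'$ and $j\in J''$. As $\beta_i>\beta_j$, we have $\sigma_i/\sigma_j\ge1/t\Lambda^2$. So in this case the right hand side of (\ref{phi}) can be multiplied by $1/t\Lambda^2$.

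Combining (\ref{psi}), (\ref{phi}) and $X_{11}=\sigma_1$, we obtain on $\cW$
\begin{equation}\label{coercive}
f(X)-f(X^0)\ \ge\ \sum_{j=1}^k\Big(\frac\gamma{x_j}+n_j\log x_j\Big)-\frac1\gamma,
\end{equation}
for some integers $1\le n_j\le n$. If some $B_J$ is on its boundary sphere, we can add $\log(1/t\Lambda^2)$ to the right hand side.

Each term of the sum is bounded below, and tends to $+\infty$ when $x_j$ tends to $0$ or $\infty$. So we can choose $\Lambda$ such that the right hand side of (\ref{coercive}) is positive as soon as some $x_j$ equals $\Lambda^{\pm1}$. For $t$ small enough, we then have $f>f(X^0)$ on the whole boundary of $\cW$.

This shows in particular that $X\mapsto\Sigma(X)$ is injective, since otherwise $f$ would be constant along a segment joining $X^0$ to the boundary of $\cW$. So the model has dimension $m$, and $\cW$ is a well. When $t\Lambda^2<1$, the wells attached to different pairs $(B^0,\beta)$ are disjoint. We conclude with Lemmas \ref{wells} and \ref{kron}.
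\end{proof}

\section{Proof of the main results}

\noindent{\bf Theorem \ref{explicit}.}
Only (2) remains. Apply Proposition \ref{second} with $m$ blocks of size one and $r=n$. Then $\cJ$ is empty and $\nu=\binom{n-1}{m-1}$.

For $m=2$, minimizing $f_S$ along each ray leaves a function on an interval. For a generic pair it has at most $ML_2(n)=2n-3$ critical points \cite{cmr}. Two local minima are separated by a local maximum, so there are at most $n-1$ of them. By Lemma \ref{wells}, $\mu_2(n)\le n-1$. \qed

\medskip\noindent{\bf Theorem \ref{main}.}
In view of Lemma \ref{wells} and (\ref{upper}), we need to show that
$$\mu_m(n)\ge e^{-O(m)}(n/\sqrt m)^{m-1},$$
with an absolute implied constant. There are two cases.

\smallskip\noindent{\it First case: $n\le3000\,m^{3/2}$.}
If $m\le4$ then $n$ is bounded, and it is enough that $\mu_m(n)\ge1$. Otherwise let $k\ge2$ be the largest integer with $\binom{k+1}2+2\le m$. Then $k<\sqrt{2m}$. If $n<4k$, the bound $\mu_m(n)\ge1$ is again enough.

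So suppose that $n\ge4k$, and let $d=\lfloor n/k\rfloor-1$. Then $d\ge3$ and $d\ge n/2k$. We have
$$n-(d(k-1)+2)\ge k+1,\qquad 1\le m-\tbinom{k+1}2-1\le k+1.$$
By Theorem \ref{explicit}(1) and (\ref{sum}),
$$\mu_m(n)\ge d^{\binom k2}\ge(n/2k)^{m-1}\,n^{-2k-1}.$$
In the present case $(2k+1)\log n=O(m)$, and we are done.

\smallskip\noindent{\it Second case: $n>3000\,m^{3/2}$.}
Write $m=\sum_\alpha\binom{k_\alpha+1}2$ greedily, with each $k_\alpha$ a power of two. Since $\binom{2q+1}2<4\binom{q+1}2$, each power occurs at most three times. So $k=\sum_\alpha k_\alpha$ satisfies $\sqrt m\le k<9\sqrt m$, and $n\ge4k^3$. We apply Proposition \ref{second} with
$$r=\lfloor n/2\rfloor,\qquad d_J=\lfloor np_J^2/k^3\rfloor\ge4p_J.$$

The possible values $p$ of $p_J$ are powers of two not exceeding $k/2$, and each is taken at most $k/2p$ times. Therefore
$$k\sum_Jd_J\le\frac n2\sum_p\frac pk\le\frac n2,$$
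as required. For the same reason
$$\sum_J2p_J^2\log(k/p_J)\le k\sum_pp\log(k/p)=O(k^2).$$
Since $d_J\ge np_J^2/2k^3$, this yields
$$\prod_J(d_J/60)^{p_J^2}\ge e^{-O(k^2)}(n/120k)^{m-k}.$$
Finally $\nu$ is at least the number of partitions of $r$ into $k$ distinct parts, so
$$\nu\ge\frac1{k!}\binom{r-\binom k2-1}{k-1}\ge\Big(\frac n{6k^2}\Big)^{k-1}.$$
The product of these two bounds is $e^{-O(m)}(n/\sqrt m)^{m-1}$. \qed

\medskip\noindent{\bf Corollary \ref{logs}.}
Theorem \ref{main} gives $ML_m(n)\le e^{O(n^2)}$ for all $m$, and Theorem \ref{explicit}(1) with $d=2$ gives $2^{\binom k2}$ modes in size $2k$. With (\ref{sum}), this proves the first claim. The second one is immediate from Theorem \ref{main}, which also shows that the ratio is at least $1/2$ when $m\le\eta n^2$, for a small absolute constant $\eta$.

For $\eta n^2<m\le(1-\delta)\binom{n+1}2$, take $k=\lfloor\varepsilon n\rfloor$ with $\varepsilon$ small in terms of $\eta$ and $\delta$. For large $n$ we have $1\le m-\binom{k+1}2-1\le\binom{n-2k+1}2$. So $\mu_m(n)\ge2^{\binom k2}$ by (\ref{sum}). \qed

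\section{Covariance graphs}
We now prove Theorem \ref{graphs}. By a {\it partial matrix} we mean a real square matrix in which some entries are prescribed and the others are unknown.

\begin{lemma}\label{completion}
Suppose that the set of real completions of rank at most $s$ of a partial matrix of size $N>s$ has $w$ isolated points. Then some covariance graph model in $2N$ variables has $w$ disjoint wells.
\end{lemma}

\begin{proof}
The vertices of the graph are the rows and the columns. Any two rows are adjacent, no two columns are, and a row is adjacent to a column when the corresponding entry is unknown. Let $Z_0$ be any completion. We parametrize the model, and choose the data, as follows:
$$\Sigma=\begin{pmatrix}\Omega+U\Delta U^T&U\Delta\\\Delta U^T&\Delta\end{pmatrix},\qquad S=\begin{pmatrix}\varepsilon I+Z_0Z_0^T&Z_0\\Z_0^T&I\end{pmatrix}.$$
Here $\Omega$ is any positive definite matrix, $\Delta$ is positive and diagonal, and $U$ is supported on the unknown positions. So $Z=Z_0-U$ runs over all the completions, and
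$$f_S=\log\det\Delta+\tr\Delta^{-1}+\log\det\Omega+\tr\big(\Omega^{-1}(\varepsilon I+ZZ^T)\big).$$
For fixed $Z$, the minimum of this function is $g(Z)=2N+\log\det(\varepsilon I+ZZ^T)$.

Let $Z_1$ be an isolated completion of rank at most $s$, and take a small closed ball around it. As $\varepsilon\to0$, we have $g(Z_1)\le(N-s)\log\varepsilon+O(1)$. On the boundary sphere the rank exceeds $s$, so $g\ge(N-s-1)\log\varepsilon-O(1)$. For small $\varepsilon$, the set where $Z$ lies in the ball and $f_S\le g(Z_1)+1$ is compact and avoids the sphere. It is therefore a well.
\end{proof}

To construct the partial matrix, we borrow Strassen's degeneration of matrix multiplication to independent scalar products \cite{str}. Let $k=2q+1$, index matrices of size $k$ by $\{-q,\ldots,q\}$, and let
$$E=\{(i,j)\in\ZZ^2:\ |i|,|j|,|i+j|\le q\},\qquad|E|=3q^2+3q+1\ge3k^2/4.$$
Consider matrices $A$ and $B$ supported on $E$, written as
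$$A_{il}=t^{i^2+2il}x_{il},\qquad B_{lj}=t^{l^2+2lj}y_{lj}.$$
Let $A_0$ and $B_0$ be those for which all the $x_{il}$ and $y_{lj}$ on $E$ are $1$. We have
$$t^{j^2+2ij}(AB)_{ij}=\sum_lt^{(i+j+l)^2}x_{il}y_{lj}.$$
Now consider the system
\begin{equation}\label{bilinear}
(AB)_{ij}=0,\qquad(AB_0+A_0B)_{ij}=t^{-j^2-2ij},\qquad(i,j)\in E.
\end{equation}
After multiplication by $t^{j^2+2ij}$ it is polynomial in $t$. At $t=0$ it becomes
$$x_{il}y_{lj}=0,\qquad x_{il}+y_{lj}=1,\qquad\text{where }l=-i-j.$$
The maps $(i,j)\mapsto(i,l)$ and $(i,j)\mapsto(l,j)$ are bijections of $E$. So these are $|E|$ independent systems in two unknowns, each with two simple real solutions. For a fixed small $t>0$, the system (\ref{bilinear}) thus has at least $2^{|E|}$ isolated real solutions.

We encode it by the partial matrix of size $5k$
$$\begin{pmatrix}
I&0&0&B&B_0\\
0&I&0&0&B'\\
0&0&I&I&I\\
A&A_0&0&P&Q\\
I&I&B''&0&B_0
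\end{pmatrix}.$$
The blocks $A$ and $B$ are unknown on $E$ and zero elsewhere. The blocks $B'$ and $B''$ are completely unknown. The blocks $P$ and $Q$ are unknown outside $E$, and on $E$ they are given by the right hand sides of (\ref{bilinear}).

Taking the Schur complement of the upper left identity matrix, we see that the rank is at most $3k$ if and only if
$$B''=-B,\qquad B'=B,\qquad P=AB,\qquad Q=AB_0+A_0B.$$
So the completions of rank at most $3k$ correspond homeomorphically to the solutions of (\ref{bilinear}). Theorem \ref{graphs} now follows from Lemmas \ref{completion} and \ref{wells}. \qed

\section{Some questions}
Our estimates leave a gap which is exponential in $m$.
\begin{enumerate}
\item Does $\mu_m(n)/n^{m-1}$ converge for fixed $m\ge3$? Does $n^{-2}\log\max_m\mu_m(n)$ converge? Theorem \ref{explicit} shows that the lower limit of the latter is at least $(\log2)/8$.
\item For $m=2$ we found $\mu_2(n)=n-1=\phi(n,2)$, and in general $\mu_m(n)$ and $\phi(n,m)$ agree up to a factor $e^{O(m)}$. Is it always true that $\mu_m(n)\le\phi(n,m)$? This would bound the number of modes of a covariance model by the ML-degree of the generic concentration model.
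\item Can all the $ML_m(n)$ critical points be real? For $m=2$ they can even be all positive definite, since $n-1$ modes force $2n-3$ critical points in $\cL^+$.
\end{enumerate}

\end{document}
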